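\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{abstract}
Let $d_1,\ldots,d_k$ be arbitrary non-zero real numbers with distinct absolute values. We prove unconditionally that the numbers $\log|\zeta(1/2+id_jt)|$ can be asymptotically prescribed, for one and the same $t\in[T,2T]$, anywhere in the range $\pm c\sqrt{\log T/\log\log T}$. For $1/2<\sigma<1$ we prove that the numbers $\log\zeta(\sigma+id_jt)$ simultaneously reach the size $(\log T)^{1-\sigma}/\log\log T$ in any given directions. No Diophantine condition on the $d_j$ is required.
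\end{abstract}

\title[Joint extreme values at dilated heights]{Joint extreme values of the Riemann zeta-function at dilated heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The study of extreme values of the Riemann zeta-function in the critical strip goes back to Titchmarsh. For fixed $\sigma\in(1/2,1)$ and real $\theta$, Montgomery \cite{Mo} proved that
\[
\Re e^{-i\theta}\log\zeta(\sigma+it)=\Omega_+\left(\frac{(\log t)^{1-\sigma}}{(\log\log t)^{\sigma}}\right).
\]
On the critical line, Balasubramanian and Ramachandra \cite{BR} found values of $\log|\zeta|$ as large as $c\sqrt{\log t/\log\log t}$. Soundararajan \cite{So} obtained $c=1+o(1)$ on every interval $[T,2T]$ by the resonance method, and on longer intervals Bondarenko and Seip \cite{BS} gained a further factor $\sqrt{\log\log\log t}$.

More recently it has been shown that distinct $L$-functions can be extreme together. For $1/2<\sigma<1$, Mahatab, Pa\'nkowski and Vatwani \cite{MPV} produced logarithms of size $(\log T)^{1-\sigma}/\log\log T$ in given directions at nearby heights, and Inoue and Li \cite{IL} did so at a common height for Dirichlet $L$-functions. On the critical line, Heap and Li \cite{HL} reached the size $\sqrt{\log T/\log\log T}$ for two $L$-functions of degree at most two, and Sourmelidis \cite{Sou} for any number of them. In all these works the frequencies are the numbers $\log p$, whose integer combinations are kept apart by unique factorization.

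A different problem arises when one function is examined at several heights $d_1t,\ldots,d_kt$. Levinson \cite{Le} proved $\Omega$-theorems for the product of the values of $\zeta$ at the harmonic points, where $d_j=j$. Yang and Zhao \cite{YZ} recently obtained strong lower bounds for this product when $1/2<\sigma\le1$. They point out that their method relies on positivity, so that it gives no small values, and they leave the critical line for future work. Moreover, a large product need not have all its factors large.

For general real $d_j$ the joint behavior has been understood qualitatively. Nakamura \cite{Na} proved that the shifts $\zeta(s+id_jt)$ are jointly universal in $1/2<\Re s<1$ if the $d_j$ are algebraic and linearly independent over $\mathbb{Q}$. The case $k=2$ was completed in \cite{Pa1}, and very recently Pa\'nkowski \cite{Pa2} proved joint universality for all non-zero real $d_j$ with distinct absolute values. These theorems concern fixed target values to the right of the critical line. We show that the same condition on the $d_j$ gives independence at the scale of extreme values, and on the critical line itself.

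\begin{theorem}\label{thm:line}
Let $d_1,\ldots,d_k$ be non-zero real numbers with distinct absolute values. There is $c=c(d_1,\ldots,d_k)>0$ such that, for all sufficiently large $T$ and all $x_1,\ldots,x_k\in[-c,c]$, some $t\in[T,2T]$ satisfies
\[
\log\left|\zeta\left(\tfrac12+id_jt\right)\right|=\left(x_j+O\big((\log T)^{-1/9}\big)\right)\sqrt{\frac{\log T}{\log\log T}},\qquad j=1,\ldots,k.
\]
\end{theorem}

\begin{theorem}\label{thm:strip}
Let $d_1,\ldots,d_k$ be as above and let $\sigma\in(1/2,1)$. There is $c=c(k,\sigma)>0$ such that, for all sufficiently large $T$ and all real $\theta_1,\ldots,\theta_k$, some $t\in[T,2T]$ satisfies
\[
\Re e^{-i\theta_j}\log\zeta(\sigma+id_jt)\ge c\,\frac{(\log T)^{1-\sigma}}{\log\log T},\qquad j=1,\ldots,k.
\]
\end{theorem}

The condition on the $d_j$ is necessary in both theorems, because $\zeta(\overline{s})=\overline{\zeta(s)}$. Taking every $x_j=c$ and discarding repeated absolute values, we see that for \emph{any} non-zero real $d_1,\ldots,d_k$ there is $c'>0$ with
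\[
\max_{T\le t\le2T}\ \min_{1\le j\le k}\left|\zeta\left(\tfrac12+id_jt\right)\right|\ge\exp\left(c'\sqrt{\frac{\log T}{\log\log T}}\right)
\]
for large $T$. This includes the harmonic points. By changing the signs of some $x_j$, one can make any chosen values extremely small while the others remain extremely large. The orders of magnitude agree with those of the joint results for distinct $L$-functions quoted above. We do not reach the slightly larger orders obtained in \cite{BS,Mo} for a single value and in \cite{YZ} for the product.

The difficulty is that the numbers $d_j\log p$ may be linearly dependent, as when $d_2/d_1$ is $2$ or $\log3/\log2$, and their non-zero combinations may be arbitrarily small. Instead of bounding such combinations from below, we show in Lemma~\ref{lem:count} that few of them are small. This is a counting analogue of the six exponentials theorem, which Pa\'nkowski had applied to universality for $k=2$. Our proof uses the determinant method of Bombieri and Pila \cite{BP} and Laurent \cite{La}, together with Philippon's zero estimate.

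For Theorem~\ref{thm:line} we use a resonator of Soundararajan's type. In the spirit of the zero-density arguments of Littlewood and Selberg, we compare the mean of $\log|\zeta|$ with the second moment of $\zeta$. The two estimates match, so each value is close to its target with high probability. For Theorem~\ref{thm:strip} we steer only the primes $p\asymp\log T$, as in \cite{MPV,Mo}. Kronecker's theorem is replaced there by a Riesz product and an argument from the theory of Sidon sets.

\section{Auxiliary lemmas}

By complex conjugation we may assume that $0<d_1<\cdots<d_k$, and we put $d=(d_1,\ldots,d_k)$. Throughout, $T$ is large in terms of all fixed parameters, on which the implied constants may depend, and
\[
L=\log T,\qquad \ell=\log\log T,\qquad V=\sqrt{L/\ell}.
\]
Fix a smooth function $w\ge0$ with support in $[5/4,7/4]$ and integral $1$, and write $\av{f}=T^{-1}\int f(t)w(t/T)\,dt$. Partial integration and the mean value theorem of Montgomery and Vaughan \cite{MV} give
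\begin{equation}\label{basic}
\av{e^{i\xi t}}\ll_A(T|\xi|)^{-A},\qquad \av{\Big|\sum_{n\le T}b_nn^{\pm id_jt}\Big|^2}\ll\sum_{n\le T}|b_n|^2 .
\end{equation}

We need the following case of Philippon's zero estimate.

\begin{lemma}[\cite{Ph}; see {\cite[Theorem 5.1]{Wa}}]\label{lem:zero}
Let $\Sigma$ be a finite subset of $(\mathbb{C}^*)^s$ containing the identity. Suppose that a non-zero polynomial, of degree at most $K\ge1$ in each variable, vanishes at every product of $s$ elements of $\Sigma$ (repetitions allowed). Then $\Sigma$ is covered by at most $s!\,(2K)^s$ cosets of a proper algebraic subgroup of $(\mathbb{C}^*)^s$.
\end{lemma}

By an \emph{array} we mean a family $u=(u_p)$ of vectors in $\mathbb{Z}^k$, indexed by the primes, with only finitely many $u_p\ne0$. Its \emph{height}, \emph{type} and \emph{frequency} are
\[
H(u)=\prod_pp^{\|u_p\|_1},\qquad \tau=(\tau_p)=(d\cdot u_p),\qquad \Lambda=\sum_p\tau_p\log p .
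\]
The frequency depends only on the type, and we denote it by $\Lambda(u)$ or $\Lambda(\tau)$.

\begin{lemma}\label{lem:count}
Let $\varepsilon,\eta>0$. There is $\delta=\delta(k,\varepsilon)\in(0,1/10)$ such that the following holds for large $T$ and $2\le H\le T^\delta$. Let $S$ be a set of arrays with $H(u)\le H$ and $|\Lambda(u)|\le T^{-1/3}$. Suppose that the types of any two distinct elements of $S$ differ by at least $\eta$ at some prime. Then $|S|\ll_{k,\varepsilon}H^\varepsilon$.
\end{lemma}

\begin{proof}
We may assume that $H$ is large in terms of $k$ and $\varepsilon$. Put
\[
B=H^{\varepsilon/(2k)},\quad g=\lceil24k^2/\varepsilon\rceil,\quad K=4g^{k-1},\quad D=k!\,(2K)^k,\quad \delta=\frac1{24kK}.
\]
The points $\xi(u)=\sum_pu_p\log p$, $u\in S$, lie in $[-\log H,\log H]^k$. This box is covered by $O(H^\varepsilon)$ cubes of side $1/(kB)$. It is therefore enough to reach a contradiction when $|S|>D^{k-1}$ and all the $\xi(u)$ lie in one such cube.

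For $s=k,k-1,\ldots,1$ we construct a subset $S_s\subseteq S$ with $|S_s|>D^{s-1}$, a set $J$ of $s$ indices, and a vector $d'\in\mathbb{R}^k$ supported on $J$, such that
\begin{equation}\label{same}
d'\cdot(u_p-u_p')=d\cdot(u_p-u'_p)\qquad\text{for all }u,u'\in S_s\text{ and all }p.
\end{equation}
We start with $S_k=S$ and $d'=d$. At each stage $S_s$ has at least two elements, and $\|u_p-u_p'\|_1\le3\log H$. The separation of the types thus gives $\|d'\|_\infty\ge\eta/(3\log H)$. Hence $\nu=d'/\|d'\|_\infty$ satisfies
\begin{equation}\label{near}
|\nu\cdot(\xi(u)-\xi(u'))|\le6\eta^{-1}T^{-1/3}\log H\le k^{-1}T^{-3/10}\qquad(u,u'\in S_s).
\end{equation}

Let $s\ge2$. Fix $u^0\in S_s$, and let $\Sigma\subset(\mathbb{Q}^*)^J$ consist of the points with coordinates $\exp\xi_i(u-u^0)$, $i\in J$, where $u\in S_s$. Consider the matrix whose rows are indexed by the $N=K^s$ vectors $a\in\{0,\ldots,K-1\}^J$, whose columns are indexed by the products $z$ of $s$ elements of $\Sigma$, and whose entries are the monomials $z^a$. Each $z$ comes from an array $u$ of height at most $H^{2k}$, and multiplication by $H(u)^K$ makes its column integral. So an $N\times N$ minor $\Delta$ is either zero or satisfies
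\begin{equation}\label{liouville}
|\Delta|\ge H^{-2kKN}.
\end{equation}

To bound $\Delta$ from above, write $z^a=e^{a\cdot\xi}$, where $\xi\in\mathbb{R}^J$ and $\|\xi\|_\infty\le1/B$. Let $\xi^\circ$ be the orthogonal projection of $\xi$ onto the hyperplane $\nu^\perp\subset\mathbb{R}^J$. Then $|a\cdot\xi^\circ|\le kK/B$, and \eqref{near} gives $|e^{a\cdot\xi}-e^{a\cdot\xi^\circ}|\le T^{-1/4}$. Split each column into the main column $(e^{a\cdot\xi^\circ})_a$ and an error column. This expands $\Delta$ into $2^N$ determinants. Those with at least $N/2$ error columns have modulus at most $N!\,e^{kKN}T^{-N/8}$.

In any other determinant, replace $\xi^\circ$ by $\omega\xi^\circ$ in all main columns. We get an entire function of $\omega$, bounded by $N!\,e^{kKN}$ for $|\omega|\le B$. If $y\in\mathbb{R}^{s-1}$ is the coordinate vector of $\xi^\circ$ in a fixed basis of $\nu^\perp$, the main column equals $\sum_\kappa\omega^{|\kappa|}y^\kappa C_\kappa$. Here $\kappa$ runs over $\mathbb{Z}_{\ge0}^{s-1}$, and the vectors $C_\kappa$ are the same for all columns. In a non-zero term of the multilinear expansion the indices $\kappa$ are distinct. At most $(gK)^{s-1}\le N/4$ of them have $|\kappa|<gK$, so our function vanishes at $0$ to order at least $gKN/4$. By the Schwarz lemma, its value at $\omega=1$ is at most $N!\,e^{kKN}B^{-gKN/4}$ in modulus. Altogether
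\[
|\Delta|\ll_{k,\varepsilon}T^{-N/8}+B^{-gKN/4}\ll H^{-3kKN}.
\]
As $H$ is large, \eqref{liouville} is impossible, and every such minor vanishes.

The rows are therefore linearly dependent, and Lemma~\ref{lem:zero} applies. Every proper algebraic subgroup lies in the kernel of a character $z\mapsto z^b$ with $0\ne b\in\mathbb{Z}^J$. Hence $b\cdot\xi(u)$ is constant on a subset $S_{s-1}\subseteq S_s$ with $|S_{s-1}|\ge|S_s|/D$. By unique factorization, $b\cdot(u_p-u'_p)=0$ for all $u,u'\in S_{s-1}$ and all $p$. Choose $i$ with $b_i\ne0$, replace $d'$ by $d'-(d_i'/b_i)b$, and remove $i$ from $J$. This preserves \eqref{same} and completes the inductive step.

Finally, let $s=1$ and $J=\{i\}$, and take distinct $u,u'\in S_1$. By \eqref{same} and the separation of the types, $\xi_i(u)-\xi_i(u')$ is the logarithm of a rational number other than $1$, with numerator and denominator at most $H^2$. Its modulus is at least $H^{-2}$, contrary to \eqref{near}.
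\end{proof}

The next lemma is standard. We record it because we need it close to the critical line.

\begin{lemma}\label{lem:short}
Let $\sigma=1/2+\alpha$ with $d_1/\ell\le\alpha<1/2$, and put $X=L^{4/\alpha}$. For each $j$ we have
\[
\log\zeta(\sigma+id_jt)=\sum_{p\le X}p^{-\sigma-id_jt}+O(\ell)
\]
for all $t\in[T,2T]$ outside a set of measure $O(T^{1-\alpha/2})$.
\end{lemma}

\begin{proof}
Suppose that $\zeta(s)\ne0$ for $\Re s>1/2+\alpha/2$ and $|\Im s-d_jt|\le X+2$. By \cite[Lemma 1]{GS}, $\log\zeta(\sigma+id_jt)$ then differs from its Dirichlet series truncated at $X$ by $O(L(\log X)^2X^{-\alpha/2})=O(1)$. Higher prime powers contribute $O(\log\log X)=O(\ell)$. By Ingham's estimate $N(\beta,T)\ll T^{3(1-\beta)/(2-\beta)}L^5$ \cite{In}, the supposition fails on a set of measure $O(XT^{1-2\alpha/3}L^5)$. This suffices, since $\log X\ll\ell^2$.
\end{proof}

We now define the resonator for Theorem~\ref{thm:line}. Let $P_j$ be the set of primes in $(L^{2+(j-1)/k},L^{2+j/k}]$, and let $P$ be the union of the $P_j$. By Mertens' theorem,
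\[
s_j:=\sum_{p\in P_j}\frac1p\ge\frac1{4k},\qquad\sum_{p\in P}\frac1p\le\frac12 .
\]
Let $0<c\le1/(4k)$ and $x_1,\ldots,x_k\in[-c,c]$. For $p\in P_j$ put $d(p)=d_j$ and $r_p=x_jV/(s_j\sqrt p)$. With $\lambda=4kcV$ we have
\begin{equation}\label{rp}
|r_p|\le\lambda p^{-1/2}\le p^{-1/4}.
\end{equation}
For squarefree $n$ composed of primes from $P$, let $r(n)=\prod_{p\mid n}r_p$. Take $\delta=\delta(k,1/12)$ from Lemma~\ref{lem:count}, put $N=T^{\delta/(20k)}$, and define
\[
R_j(t)=\sum_{n\le N,\ n\mid\prod_{p\in P_j}p}r(n)n^{id_jt},\qquad W(t)=\prod_{j=1}^k|R_j(t)|^2\prod_{p\in P}(1+r_p^2)^{-1}.
\]
Finally, let
\[
U_j(h)=\sum_{p\in P_j}\frac{r_p}{\sqrt p}\cos(d_jh\log p),
\]
so that $U_j(0)=x_jV$ and $|U_j(h)|\le V$.

\begin{lemma}\label{lem:moments}
If $c$ is sufficiently small, the following hold for every $j$, uniformly in $x_1,\ldots,x_k$.
\begin{enumerate}
\item[(a)] $\av{W}=1+O(L^{-1/6})$ and $\av{W^2}\ll e^{2k\lambda^2}$.
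\item[(b)] For $\sigma\ge1/2$ and $L^3\le X\le T^{\delta/2}$,
\[
\av{W(t)\sum_{p\le X}p^{-\sigma-id_jt}}=\sum_{p\in P_j}r_pp^{-\sigma}+O(VL^{-1/6}).
\]
\item[(c)] For $|h|\le L$,
\[
\av{W(t)\left|\zeta\left(\tfrac12+id_j(t+h)\right)\right|^2}\ll Le^{2U_j(h)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The coefficients of $W$.} For a finitely supported sequence of integers $v=(v_p)$, put $q(v)=\prod_pp^{|v_p|}$. We have
\[
W(t)=\sum_{m\in\{0,\pm1\}^P}a(m)\exp\Big(it\sum_{p\in P}m_pd(p)\log p\Big).
\]
Here $a(m)=0$ unless $q(m)\le N^{2k}=T^{\delta/10}$, and the Cauchy--Schwarz inequality gives $\sum_m|a(m)|\le N^k=T^{\delta/20}$. Moreover,
\[
a(m)=r(q(m))\prod_{p\in P}(1+r_p^2)^{-1}\sum_gr(g)^2,
\]
where $g$ runs over a set of divisors of $\prod_{p\in P}p$ coprime to $q(m)$, and this set contains all such divisors with $gq(m)\le N$. In particular $|a(m)|\le|r(q(m))|$. By Rankin's trick, the omitted $g$ contribute at most
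\[
\Big(\frac{q(m)}N\Big)^{1/\ell}\prod_{p\in P}(1+r_p^2p^{1/\ell})\le q(m)^{1/20}\exp\Big(-\frac{\delta V^2}{20k}+e^3\lambda^2\Big)
\]
to the last sum. Put $c_1=\delta/(40k)$ and $\tilde r_p=r_p/(1+r_p^2)$. For small $c$ and every $m$ we obtain
\begin{equation}\label{coef}
a(m)=\prod_{p\in P}\tilde r_p^{\,|m_p|}+O\big(e^{-c_1V^2}|r(q(m))|\,q(m)^{1/20}\big).
\end{equation}

\emph{Grouping by type.} Fix $j$. We consider pairs $(m,v)$, where $m\in\{0,\pm1\}^P$ and $v$ is a finitely supported sequence of integers indexed by all primes. A pair defines an array: put $m_p$ in the $i$-th coordinate of $u_p$ when $p\in P_i$, and add $v_p$ to the $j$-th coordinate. This array has height at most $q(m)q(v)$ and type
\[
\tau_p=m_pd(p)+v_pd_j,
\]
where the first term is absent for $p\notin P$. A difference of two possible values of $\tau_p$ belongs to the set $\{ad_i+bd_j:i\le k,\ a,b\in\mathbb{Z},\ |a|\le2\}$, which has no accumulation point. So distinct types are separated as Lemma~\ref{lem:count} requires, with $\eta$ depending only on $d$.

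Let $H(\tau)=\prod_pp^{n_p}$ be the least value of $q(m)q(v)$ among the pairs of type $\tau$. Let $\cT$ be the set of types with $H(\tau)\le T^\delta$ and $|\Lambda(\tau)|\le T^{-1/3}$. A pair with $m=0$ and $v\ne0$ has $|\Lambda|\ge d_j/q(v)$. Hence a minimal pair of non-zero type $\tau\in\cT$ has $m\ne0$, and so $H(\tau)>L^2$. Applying Lemma~\ref{lem:count} to one minimal pair of each type and summing dyadically, we get
\begin{equation}\label{types}
\sum_{0\ne\tau\in\cT}H(\tau)^{-1/6}\ll L^{-1/6}.
\end{equation}

The pairs of a given type are described by a separate condition at each prime.
\begin{itemize}
\item If $\tau_p\ne0$, there are at most three choices of $(m_p,v_p)$ for $p\in P$, and only one for $p\notin P$. All of them have $|m_p|+|v_p|\ge n_p\ge1$.
\item If $\tau_p=0$, the choices are $(0,0)$ and, when $p\in P$ and $d(p)=bd_j$ with $b\in\mathbb{N}$, also $\pm(1,-b)$. We have $b=1$ exactly when $p\in P_j$.
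\end{itemize}
Write $\sum_{[\tau]}$ for the sum over all pairs of type $\tau$. We claim that, for $0\le\vartheta\le1$,
\begin{align}
\sum_{[\tau]}\frac{|r(q(m))|}{\sqrt{q(v)}}\,\vartheta^{\|v\|_1}&\le H(\tau)^{-1/6}e^{\vartheta\lambda},\label{A}\\
\sum_{[\tau]}\frac{|r(q(m))|}{\sqrt{q(v)}}\,\big(q(m)q(v)\big)^{1/20}&\le H(\tau)^{-1/6}\exp(L^{4/5}).\label{B}
\end{align}
Indeed, both sums are products over primes. By \eqref{rp}, a factor with $\tau_p\ne0$ is at most $3p^{-n_p/5}$ for $p\in P$ and at most $p^{-n_p/5}$ otherwise, hence at most $p^{-n_p/6}$. A factor with $\tau_p=0$ equals $1$ for $p\notin P$. For $p\in P$ it is at most $1+2\vartheta\lambda/p$ in \eqref{A} and at most $1+2\lambda L^{3/10}/p$ in \eqref{B}. This proves the claim.

\emph{Proof of (a) and (b).} All pairs occurring in $\av W$ and in (b) have $q(m)q(v)\le T^\delta$. By \eqref{basic}, the types outside $\cT$ therefore contribute $O(T^{-1})$.

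In $\av W$ we have $v=0$. The zero type gives $a(0)=1+O(e^{-c_1V^2})$. The other types give $O(L^{-1/6})$, by \eqref{types} and \eqref{A} with $\vartheta=0$.

In (b), $v$ has a single non-zero entry $v_p=-1$. The zero type occurs exactly when $p\in P_j$ and $m=-v$, and by \eqref{coef} it gives $\sum_{p\in P_j}r_pp^{-\sigma}+O(1)$. The other types give $O(VL^{-1/6})$, by \eqref{types} and \eqref{A} with $\vartheta=1/V$.

Lastly, $R_i^{2k}$ has length at most $T$, so \eqref{basic} yields
\[
\av{|R_i|^{4k}}\ll\prod_{p\in P_i}\sum_{n=0}^{2k}\binom{2k}n^2r_p^{2n}\le\exp\Big(4k^2\sum_{p\in P_i}r_p^2\Big).
\]
H\"older's inequality now gives $\av{W^2}\le\prod_i\av{|R_i|^{4k}}^{1/k}\ll e^{2k\lambda^2}$.

\emph{Proof of (c).} Put $y=d_j(t+h)$. We use the approximate functional equation \cite[Lemma 1]{LR} in the form
\[
|\zeta(\tfrac12+iy)|^2=2\sum_{n_1,n_2\ge1}\frac{(n_1/n_2)^{iy}}{\sqrt{n_1n_2}}\,\frac1{2\pi i}\int_{(1)}\Big(\frac y{2\pi n_1n_2}\Big)^ze^{z^2}\frac{dz}z+O(y^{-1/3}).
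\]
Collecting the terms with $n_1/n_2=\prod_pp^{v_p}$, we write the main term as
\[
\sum_v\frac{\prod_pp^{iyv_p}}{\sqrt{q(v)}}\,\Psi\Big(\frac{2\pi q(v)}y\Big),\qquad\Psi(x)=\frac1{\pi i}\int_{(1)}\zeta(1+2z)x^{-z}e^{z^2}\frac{dz}z .
\]
Moving the contour shows that
\[
\Psi(x)=\log(1/x)+2\gamma+O(x^{1/4}),\qquad x^n\Psi^{(n)}(x)\ll_{n,A}(1+|\log x|)(1+x)^{-A}.
\]
Let $I$ be the mean value in (c). Up to $O(T^{-1/3})$, it is a sum over pairs $(m,v)$.

Consider first the pairs with $q(v)>T^{\delta/2}$, and put $\varepsilon=\delta/100$. By the decay of $\Psi$ and partial integration, those with $q(v)>T^{1+\varepsilon}$ or $|\Lambda|>T^{-1+\varepsilon}$ contribute $O(T^{-1})$. For fixed $m$, the remaining reduced fractions $n_1/n_2$ have logarithms in an interval of length $O(T^{-1+\varepsilon})$. When $n_1$ and $n_2$ lie in given dyadic ranges, these logarithms are spaced by $\gg1/(n_1n_2)$, so there are $O(T^{2\varepsilon})$ such fractions. The total contribution is thus $O(T^{\delta/20}L^3T^{2\varepsilon-\delta/4})=O(T^{-\delta/10})$.

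Among the pairs with $q(v)\le T^{\delta/2}$, the types outside $\cT$ again contribute $O(T^{-1})$. For $\tau\in\cT$ we have
\[
\av{e^{it\Lambda(\tau)}\Psi(2\pi q(v)/y)}=\alpha_\tau-\beta_\tau\log q(v)+O(T^{-1/5}),
\]
where $\alpha_\tau\ll L$ and $\beta_\tau\ll1$ do not depend on the pair. We drop this error term, replace $a(m)$ by the main term in \eqref{coef}, and then remove the condition $q(v)\le T^{\delta/2}$. By \eqref{types} and \eqref{B}, these three steps cost
\[
\ll\exp(L^{4/5})\big(T^{-1/5}+Le^{-c_1V^2}+LT^{-\delta/40}\big)\ll e^{-c_1V^2/2}.
\]
Consequently
\begin{equation}\label{I}
I=\sum_{\tau\in\cT}\big(\alpha_\tau F_\tau(0)+\beta_\tau F_\tau'(0)\big)+O(e^{-c_1V^2/2}),
\end{equation}
where
\[
F_\tau(z)=\sum_{[\tau]}\ \prod_{p\in P}\tilde r_p^{\,|m_p|}\prod_pp^{-(1/2+z)|v_p|+id_jhv_p}.
\]

Let $|z|\le1/L$, so that $p^{-z}=1+O(\ell/L)$ for $p\in P$. The factor of $F_0(z)$ at $p\in P_j$ is
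\[
1+2\tilde r_pp^{-1/2-z}\cos(d_jh\log p)=\exp\Big(\frac{2r_p}{\sqrt p}\cos(d_jh\log p)+O\Big(\frac{V\ell}{Lp}+\frac{V^3}{p^2}\Big)\Big).
\]
The factor is $1+O(Vp^{-3/2})$ at the other $p\in P$, and it is $1$ elsewhere. Since all $p\in P$ exceed $L^2$, it follows that $F_0(z)\ll e^{2U_j(h)}$, and that every factor has modulus at least $1/2$.

The product $F_\tau(z)$ differs from $F_0(z)$ only at the primes with $\tau_p\ne0$. At such a prime the ratio of the factors has modulus at most $6p^{-n_p/4}$ if $p\in P$, and at most $p^{-n_p/4}$ otherwise. Thus $F_\tau(z)\ll H(\tau)^{-1/6}e^{2U_j(h)}$. Cauchy's estimate gives the same bound for $F'_\tau(0)/L$. Now (c) follows from \eqref{types} and \eqref{I}, as $e^{2U_j(h)}\ge e^{-2V}$.
\end{proof}

Our last lemma is needed for Theorem~\ref{thm:strip}. It adapts Pisier's method of extracting quasi-independent sets \cite{Pi} to approximate relations, and it plays the role of Drury's theorem \cite{Dr} that a finite union of Sidon sets is a Sidon set.

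\begin{lemma}\label{lem:extract}
Let $y=L/(25k)$ and $\beta=1/(200k^2)$. Let $Q$ be the set of primes in $(y,2y]$, and put $n=|Q|$. There are sets $Q_1,\ldots,Q_k\subseteq Q$ with $|Q_j|\ge\beta n/4$ such that
\[
\Big|\sum_{j=1}^k\sum_{p\in Q_j}u_{j,p}\,d_j\log p\Big|>T^{-1/2}
\]
whenever the $u_{j,p}\in\{0,\pm1,\pm2\}$ are not all zero.
\end{lemma}

\begin{proof}
Let $\mathcal I=\{1,\ldots,k\}\times Q$, and let $s(u)$ be the size of the support of $u\in\{0,\pm1,\pm2\}^{\mathcal I}$. Call $u$ a \emph{relation} if $u\ne0$ and $|\sum u_{j,p}d_j\log p|\le s(u)T^{-1/2}$. The sum of two relations with disjoint supports is again a relation.

Let $\Phi$ be the Fej\'er kernel with $\int\Phi(t)e^{i\xi t}dt=\max(0,1-|\xi|T^{1/2}/(2kn))$. Put $Y(\varphi)=4\beta(\cos\varphi+\cos2\varphi)$ and
\[
G_j(t)=\prod_{p\in Q}\big(1+Y(d_jt\log p)\big)\ge0 .
\]
Since $\prod_{p\in Q}p^{2k}\le4^{4ky}\le T^{1/4}$, the non-zero frequencies of $G_j^k$ have modulus at least $d_jT^{-1/4}$. The function $Y$ has mean zero and $|Y|\le8\beta$, so
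\[
\int G_j^k\Phi=\Big(\frac1{2\pi}\int_0^{2\pi}(1+Y(\varphi))^kd\varphi\Big)^n\le(\cosh8k\beta)^n\le e^{32k^2\beta^2n}=e^{0.16\beta n}.
\]
Expanding the product $G_1\cdots G_k$ and applying H\"older's inequality, we obtain
\[
\sum_{u\text{ relation}}(2\beta)^{s(u)}\le2\int G_1\cdots G_k\Phi\le2e^{0.16\beta n}.
\]

Choose a random subset $\mathcal J\subseteq\mathcal I$ by keeping each element independently with probability $\beta$. The expected number of relations supported in $\mathcal J$ with $s(u)\ge\beta n/4$ is at most $2^{1-\beta n/4}e^{0.16\beta n}$. This tends to zero, because $\frac14\log2>0.17$. We can therefore fix a set $\mathcal J$ which supports no such relation and which contains at least $\beta n/2$ elements of each $\{j\}\times Q$.

If $\mathcal J$ supports any relation, take one with the largest support and delete that support from $\mathcal J$. Fewer than $\beta n/4$ elements are deleted. By maximality, the remaining set supports no relation, and it defines the required $Q_j$.
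\end{proof}

\section{Proof of Theorem \ref{thm:line}}

Put $\sigma_j=1/2+d_j/\ell$. Let $\mathcal E$ be the union of the exceptional sets of Lemma~\ref{lem:short}, applied for each $j$ with $\sigma=\sigma_j$. Its measure is $O(Te^{-d_1V^2/2})$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments}(a),
\[
\av{W1_{\mathcal E}}\ll e^{k\lambda^2-d_1V^2/4}\le e^{-d_1V^2/8},
\]
provided that $c$ is small enough.

Let $t$ be a random variable with density proportional to $W(t)w(t/T)$ outside $\mathcal E$ and zero on $\mathcal E$. The sums over primes in Lemma~\ref{lem:short} are at most $\exp(O(\ell^2))$, so removing $\mathcal E$ has a negligible effect on their means. Lemmas~\ref{lem:short} and \ref{lem:moments}(a),(b) therefore give
\begin{equation}\label{mean}
\E\log|\zeta(\sigma_j+id_jt)|=\sum_{p\in P_j}r_pp^{-\sigma_j}+O(VL^{-1/6}).
\end{equation}

We pass to the critical line by means of the Poisson kernel $\mathcal P(h)=\ell/(\pi(1+\ell^2h^2))$. The function $\zeta(s)(s-1)/s$ is holomorphic and of polynomial growth for $\Re s\ge1/2$, and its modulus on the critical line is $|\zeta(s)|$. The logarithm of its modulus is thus at most the Poisson integral of $\log|\zeta|$. Using $\log|\zeta(1/2+id_j(t+h))|\le C\log(T+|h|)$ for $|h|>L$, we find that
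\[
\log|\zeta(\sigma_j+id_jt)|\le\int_{-L}^L\mathcal P(h)\log\left|\zeta\left(\tfrac12+id_j(t+h)\right)\right|dh+O(1).
\]
Since $\int_{\mathbb R}\mathcal P(h)\cos(\xi h)\,dh=e^{-|\xi|/\ell}$, we also have
\[
\int_{-L}^L\mathcal P(h)U_j(h)\,dh=\sum_{p\in P_j}r_pp^{-\sigma_j}+O(1).
\]

Now let $h$ be a random variable, independent of $t$, with density proportional to $\mathcal P$ on $[-L,L]$. Put
\[
D_j=\log\left|\zeta\left(\tfrac12+id_j(t+h)\right)\right|-U_j(h).
\]
The two preceding estimates and \eqref{mean} give $\E D_j\ge-O(VL^{-1/6})$. On the other hand, Lemma~\ref{lem:moments}(c) gives $\E e^{2D_j}\ll L$. By Jensen's inequality,
\[
\E\max(D_j,0)\le\tfrac12\log\big(1+\E e^{2D_j}\big)\ll\ell .
\]
Hence
\[
\E|D_j|=2\,\E\max(D_j,0)-\E D_j\ll VL^{-1/6}.
\]

The event $|h|\le L^{-1/18}/\ell$ has probability $\gg L^{-1/18}$. It therefore contains a point $(t,h)$ at which $\sum_j|D_j|\ll VL^{-1/9}$. For this $h$ and all $p\in P$ we have $\cos(d_jh\log p)=1+O(L^{-1/9})$, so $U_j(h)=x_jV+O(VL^{-1/9})$. The number $t+h$ lies in $[T,2T]$ and has the required property. \qed

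\section{Proof of Theorem \ref{thm:strip}}

We keep the notation of Lemma~\ref{lem:extract} and put $Z=y^{1-\sigma}/\log y\asymp_kL^{1-\sigma}/\ell$. A large constant $M\ge2$ and then a small constant $\rho\in(0,1/2)$ will be chosen below. They, and the constants $C_1$ and $C_2$, depend only on $k$ and $\sigma$. In this section $W$ denotes the Riesz product
\[
W(t)=\prod_{j=1}^k\prod_{p\in Q_j}\big(1+2\rho\cos(d_jt\log p+\theta_j)\big),\qquad 0\le W\le2^{kn}=T^{o(1)}.
\]

The terms in the expansion of $W$ correspond to the arrays $u$ whose $j$-th coordinate $u_{j,p}$ lies in $\{0,\pm1\}$ for $p\in Q_j$ and vanishes otherwise. The coefficient of $e^{it\Lambda(u)}$ has modulus $\rho^{s(u)}$. By Lemma~\ref{lem:extract}, for each real $\xi$ there is at most one such $u$ with
\begin{equation}\label{match}
|\Lambda(u)+\xi|\le\tfrac12T^{-1/2}.
\end{equation}
By \eqref{basic}, all other terms contribute $O(T^{-1})$ to $\av{We^{i\xi t}}$. In particular, for distinct $p,q\in Q_j$ we have
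\begin{equation}\label{riesz}
\av W=1,\qquad\av{Wp^{-id_jt}}=\rho e^{i\theta_j},\qquad\av{W(q/p)^{id_jt}}=\rho^2,
\end{equation}
each up to an error $O(T^{-1})$. Lemma~\ref{lem:extract} applies to the frequencies of $W^2$ as well, so
\begin{equation}\label{rieszsq}
\av{W^2}\ll(1+2\rho^2)^{kn}\le e^{2k\rho^2n}.
\end{equation}

Let $t$ be random with density proportional to $W(t)w(t/T)$, and put $X=L^{4/(\sigma-1/2)}$. By Lemma~\ref{lem:short} and the bound $W\le T^{o(1)}$, with probability $1-o(1)$ we have, for every $j$,
\[
\log\zeta(\sigma+id_jt)=S_{j,1}+S_{j,2}+S_{j,3}+O(\ell).
\]
Here $S_{j,1}$, $S_{j,2}$ and $S_{j,3}$ are the sums of $p^{-\sigma-id_jt}$ over $p\in Q_j$, over the other $p\le My$, and over $My<p\le X$, respectively.

By \eqref{riesz}, the mean square of $S_{j,1}-\rho e^{i\theta_j}\sum_{p\in Q_j}p^{-\sigma}$ is $O(1)$. Since $n\sim y/\log y$ and $|Q_j|\ge\beta n/4$, Chebyshev's inequality gives
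\begin{equation}\label{signal}
\Re e^{-i\theta_j}S_{j,1}\ge\rho\beta Z/10
\end{equation}
with probability $1-o(1)$.

Next we estimate $S_{j,3}$. Put $m=\lceil4k\rho^2n\rceil$. If $\rho$ is small, then $X^m\le T$, and \eqref{basic} gives
\[
\av{|S_{j,3}|^{2m}}\ll m!\Big(\sum_{p>My}p^{-2\sigma}\Big)^m\le\big(C_1\rho M^{1/2-\sigma}Z\big)^{2m}.
\]
Fix $M$ so that $eC_1M^{1/2-\sigma}\le\beta/40$. The indicator function $f$ of the event $|S_{j,3}|>\rho\beta Z/40$ then satisfies $\av f\ll e^{-2m}$. By \eqref{rieszsq} and the Cauchy--Schwarz inequality, this event has probability $O(e^{k\rho^2n-m})=o(1)$.

It remains to treat $S_{j,2}$. Let $p,q\le My$ be distinct primes outside $Q_j$. Call $(p,q)$ \emph{bad} if \eqref{match} holds with $\xi=d_j\log(q/p)$ for some $u$ with $s(u)\le2$. For all other pairs we have $|\av{W(q/p)^{id_jt}}|\le\rho^3+O(T^{-1})$.

Given a bad pair, modify its array $u$ by setting $u_{j,q}=1$ and $u_{j,p}=-1$. These entries were zero before. The new array has height at most $(My)^4$ and frequency at most $T^{-1/3}$ in modulus. Its type $\tau$ has at most four non-zero entries, taken from a finite set depending only on $d$. By Lemma~\ref{lem:count} with $\varepsilon=(1-\sigma)/4$, only $O(y^{1-\sigma})$ types arise in this way.

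Moreover, $\tau_p\ne0$. Indeed, $d_j\ne\pm d_i$ for $i\ne j$, so $\tau_p=0$ would force the original $u$ to have two non-zero entries at $p$ and none elsewhere. The frequency of the new array would then be $d_j\log q$, which is not small. Similarly $\tau_q\ne0$. Each type therefore comes from at most $12$ bad pairs, and we conclude that
\[
\E|S_{j,2}|^2\le2\rho^3\Big(\sum_{p\le My}p^{-\sigma}\Big)^2+O(y^{1-\sigma})\le C_2\rho^3M^{2-2\sigma}Z^2 .
\]
Thus $|S_{j,2}|>\rho\beta Z/40$ has probability at most $1600\,C_2\rho M^{2-2\sigma}/\beta^2$. We fix $\rho$ so small that this is less than $1/(2k)$.

With probability at least $1/2-o(1)$, the inequality \eqref{signal} and the bounds $|S_{j,2}|,|S_{j,3}|\le\rho\beta Z/40$ now hold for all $j$. Hence some $t\in[T,2T]$ satisfies
\[
\Re e^{-i\theta_j}\log\zeta(\sigma+id_jt)\ge\rho\beta Z/20-O(\ell),\qquad j=1,\ldots,k,
\]
and the theorem follows. \qed

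\end{document}
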